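\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{Assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cl}{c_{\mathrm{lin}}}
\newcommand{\cob}{c_{\mathrm{ob}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stripes and their contact angles in the quenched Cahn--Hilliard and Swift--Hohenberg equations, up to the linear spreading speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct fronts that leave stripes behind a moving quenching line in the planar Cahn--Hilliard and Swift--Hohenberg equations. There is no small parameter and no spectral hypothesis. Infinitely many such fronts exist at every speed below the linear spreading speed, and for almost every pair of speed and transverse period at which the quenched state is absolutely unstable. Their contact angles accumulate at explicit values. In particular, the Cahn--Hilliard equation grows oblique stripes. For the Swift--Hohenberg equation the range of speeds is sharp. The main difficulty is to control the leading edge of invasion fronts without a comparison principle. We do this by continuing such fronts analytically through a branch point of the dispersion relation.
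\end{abstract}

\section{Introduction}

This paper concerns directional quenching in the Cahn--Hilliard and Swift--Hohenberg equations,
\begin{align}
u_t&=-\Delta\big(\Delta u+\rho(x-ct)u-u^3\big),\tag{CH}\\
u_t&=-(1+\Delta)^2u+\mu\rho(x-ct)u-u^3,\qquad 0<\mu\le1,\tag{SH}
\end{align}
where $(x,y)\in\R^2$, $c>0$ and $\rho=-\mathrm{sign}$. The state $u=0$ is stable ahead of the quenching line $x=ct$ and unstable behind it. We ask which patterns the line leaves in its wake, and at what angle they meet it.

For the Allen--Cahn equation, Monteiro and Scheel \cite{MS2} showed that the quench selects the contact angle of a single interface, by perturbing from perpendicular contact. They closed by asking for extensions to patterns periodic in $y$ and to (CH). Conservation of mass excludes the corresponding single interface in (CH) \cite{MS1}, so there the question is one about stripes.

\begin{Definition}[Fronts and contact angle]\label{d:front}
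Let $k_y>0$, or $k_y=0<k_x$. A front with wave vector $(k_x,k_y)$ is a bounded weak solution $u=U(x-ct,k_xx+k_yy)$ such that $U(\cdot,\theta+\pi)=-U(\cdot,\theta)$ and, uniformly in $\theta$,
\[
U(+\infty,\theta)=0,\qquad U(-\infty,\theta)=u_{\rm p}(\theta),
\]
where $u_{\rm p}(k_xx+k_yy)$ is a nonzero equilibrium for $\rho\equiv1$. Its contact angle is $\varphi=\arg(k_x+ik_y)$. The front is parallel if $\varphi=0$, perpendicular if $\varphi=\pi/2$, and oblique otherwise.
\end{Definition}

We count fronts up to translation. For $\rho\equiv1$, the linearization at $u=0$ has solutions $e^{\Lambda(\nu,\ell)t+\nu x+i\ell y}$. The unstable wavenumbers extend up to $k_+=1$ in (CH) and $k_+=\sqrt{1+\sqrt\mu}$ in (SH). The linear spreading speed \cite{vS} is
\begin{equation}\label{e:clin}
\cl(\ell)=\min_{\eta>0}\max_{q\in\R}\frac{\Re\Lambda(-\eta+iq,\ell)}{\eta},\qquad 0\le\ell<k_+ .
\end{equation}
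For (CH), $\cl(0)=1.622\ldots$. Put $\cob=3^{-3/4}=0.438\ldots$ for (CH) and $\cob=(4\mu/3)^{3/4}$ for (SH).

\begin{Theorem}[Growth of stripes]\label{t:1}
Consider (CH), or (SH) with $0<\mu\le1$.
\begin{enumerate}
\item[(i)] For every $0<c<\cl(0)$ there is an open interval of values $k_y>0$, each of which admits infinitely many fronts. These fronts are oblique if $c>\cob$ and perpendicular if $c\le\cob$.
\item[(ii)] For all $(c,\ell)$ in an open subset of full measure of $\{0<\ell<k_+,\ 0<c<\cl(\ell)\}$, there are infinitely many fronts with speed $c$ and $k_y\in\ell\mathbb N$. One can take $k_y=\ell$ if $\ell>k_+/3$, and for all $\ell$ in (SH) with $\mu\le16/25$.
\item[(iii)] In (CH) there are infinitely many parallel fronts for all but finitely many $c\in(1/3,\cl(0))$. In (SH) with $\mu\le3/4$ the same holds on $(c_0,\cl(0))$ for every $c_0>0$.
\item[(iv)] In (SH) there is no front with $c\ge\cl(k_y)$.
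\end{enumerate}
\end{Theorem}

For fixed $c$ and $k_y$, the wavenumbers $k_x$ of our oblique and parallel fronts converge to the value given by the algebraic formulas \eqref{e:ob} below. This determines the limiting contact angle. Corollary~\ref{c:det} describes how the stripes in (SH) detach from the quenching line as $c\uparrow\cl$.

The earlier existence results known to us are perturbative. For (CH), perpendicular fronts were found for small $c$ in \cite{MS1}, where the existence of oblique ones is left open. Parallel and oblique stripes appear in formal asymptotics and simulations \cite{Kr,FW}. The bifurcation theorems in \cite{GS15,GH} concern an unstable region of bounded width, and leave no stripes in the far field. For (SH), Goh and Scheel \cite{GS18} constructed parallel and weakly oblique fronts for small $\mu$, and pointed out the difficulty of finite amplitude. The set of all triples $(c,k_x,k_y)$ that admit a front is the moduli space explored numerically and asymptotically in \cite{Av,GS23}. For $\mu\le16/25$, Theorem~\ref{t:1} determines its projection onto the $(c,k_y)$-plane up to a null set. The results at finite speed for the Allen--Cahn equation \cite{Mo} rely on a comparison principle, which (CH) and (SH) lack.

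The mechanism we use was identified by Goh and Scheel \cite{GS14} in the complex Ginzburg--Landau equation, for speeds near $\cl$ and under genericity assumptions. A front of the unquenched equation can lock to a distant quenching line when its leading edge contains two exponentials with the same decay rate. There are two obstacles to using this at finite amplitude. The unquenched front must be nondegenerate, and both exponentials must actually be present. Topological constructions, such as that of \cite{Sc} for (CH), give neither property. We start at the edge of the unstable band, where the unquenched front is small and unique, and continue it as a real analytic curve. The parameter path passes through a point where the two exponents collide. Their coefficients are the two branches of one function of a square root there, so that one of them cannot vanish identically unless both do.

\paragraph{Outline.} Section~\ref{s:2} describes the far field and splits the result into a gluing theorem, under hypotheses (A1)--(A3), and a theorem that verifies these hypotheses. They are proved in Sections~\ref{s:3} and~\ref{s:4}. Section~\ref{s:5} derives Theorem~\ref{t:1} and discusses what remains open.

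\section{Traveling waves, farfield asymptotics, and a conceptual gluing result}\label{s:2}

\subsection{Farfield patterns}

\paragraph{Scaling and coordinates.} After rescaling space, time and $u$, both equations read
\[
u_t=-K\big(Au+u^3+\gamma h(x-ct)u\big),\qquad KA=(\Delta+b_0)^2-1,\qquad h=1_{(0,\infty)}.
\]
For (CH) we have $K=-\Delta$, $A=-\Delta-2$, $\gamma=4$, $b_0=1$, and speeds and wavenumbers are multiplied by $2\sqrt2$ and $\sqrt2$. For (SH) we have $K=1$, $\gamma=2$, $b_0=\mu^{-1/2}$, and the factors are $\mu^{-3/4}$ and $\mu^{-1/4}$. We use these units from now on. Thus $b_0\ge1$, $k_+^2=b_0+1$ and $\cob=(4/3)^{3/4}$.

Write $\alpha=(c,k_x,k_y)$, $k^2=k_x^2+k_y^2$ and $b=b_0-k_y^2$. Neighborhoods, limits and paths of parameters are always taken within $\{k_y>0\}$ or within $\{k_y=0\}$. We call $\alpha$ \emph{admissible} if $c>0$ and
\[
\max\{b_0-1,\,k_+^2/9\}<k^2<k_+^2,
\]
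and an \emph{edge point} if $c>0$ and $k=k_+$. In the coordinates $\xi=k(x-ct)+L$, $\theta=k_xx+k_yy$, we have $\partial_x=k\partial_\xi+k_x\partial_\theta$ and $\partial_y=k_y\partial_\theta$, and fronts solve
\begin{equation}\label{e:q}
\M U+K\big(U^3+\gamma h(\xi-L)U\big)=0,\qquad \M=KA-ck\partial_\xi .
\end{equation}
The unquenched equation is
\begin{equation}\label{e:free}
\M U+KU^3=0 .
\end{equation}
All functions satisfy $U(\xi,\theta+\pi)=-U(\xi,\theta)$, so that $U=\sum_{n\text{ odd}}U_n(\xi)e^{in\theta}$. On $e^{\lambda\xi+in\theta}$ the operators $K$ and $\M$ act as polynomials $K_n(\lambda)$ and
\[
\M_n(\lambda)=d_n(\nu):=(\nu^2+b_0-n^2k_y^2)^2-1-c\nu+inck_x,\qquad \nu=k\lambda+ink_x .
\]
We call the zeros of the $\M_n$ \emph{exponents} and those of the $d_n$ \emph{roots}. They are \emph{stable} if their real part is negative.

\paragraph{Function spaces.} For $k_y>0$ the operator $\M$ is elliptic, and we let $X=H^2(\R\times\R/2\pi\mathbb Z)$. For $k_y=0$ it is parabolic, and $X$ consists of the $U$ with $U$, $(\partial_\xi+\partial_\theta)^2U$, $|\partial_\theta|^{1/2}U\in L^2$. Let $Y=X^*$. In both cases $\M:X\to Y$ and $K:L^2\to Y$ are bounded and analytic in $\alpha$, and $X$ embeds in $L^6$, locally compactly. By interior regularity, a uniformly local bound in $L^6$ for a solution of \eqref{e:q} gives a H\"older bound. For \eqref{e:free} it gives bounds in every $C^m$.

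We write $X_{\beta_-,\beta_+}$ for the space with norm $\|\omega U\|_X$, where $\omega>0$ is smooth and equals $e^{\beta_\pm\xi}$ for $\pm\xi>1$. We put $X_\beta=X_{\beta,\beta}$ and use the same notation for $Y$ and $L^2$. The functions $\chi_\pm(\xi)$ form a smooth partition of unity with $\chi_\pm=1$ for $\pm\xi>1$.

In any vertical strip, and for large $|\nu|+|n|$, the size of $d_n(\nu)$ is comparable to $|\nu|^4+n^4$ if $k_y>0$ and to $|\nu|^4+|n|$ if $k_y=0$. Hence a strip contains finitely many exponents, and $\M:X_\beta\to Y_\beta$ is invertible when none lies on $\Re\lambda=-\beta$. The inverse divides the Laplace transforms $\widehat F_n(\lambda)=\int e^{-\lambda\xi}F_n\,d\xi$ by $\M_n(\lambda)$. The inverses for two weights differ by the residues between the two lines.

\paragraph{The pattern in the wake.}

\begin{Lemma}\label{l:stripe}
For admissible $\alpha$, the nonzero $\xi$-independent solutions of \eqref{e:free} are the shifts of one even function $u_k(\theta)$, which is analytic in $k$. On functions of $\theta$, the operator $A+3u_k^2$ is nonnegative with kernel $\R u_k'$. The mean $e_k$ of $\frac12u_kAu_k+\frac14u_k^4$ is negative. As $k\uparrow k_+$ we have $u_k\to0$, and at $k=k_+$ there is only the zero solution.
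\end{Lemma}
\begin{proof}
The equation is $Au+u^3=0$, and $A$ is negative for $n=\pm1$ and positive for $|n|\ge3$. A solution $u\ne0$ is analytic, so $u^2>0$ almost everywhere. The operator $A+u^2$ has the eigenvalue $0$, and its third eigenvalue is positive. Hence its second eigenvalue is nonnegative, and that of $A+3u^2$ is positive. Since $u'$ lies in the kernel of $A+3u^2$, this operator is nonnegative with kernel $\R u'$.

Fix the first harmonic to be $a\cos\theta$, and minimize the mean energy over the other harmonics, in which it is strictly convex. The minimizer is even. The minimum is a smooth, even, coercive function of $a$ with negative second derivative at $0$, and its critical points correspond to the solutions. By the first paragraph, every nonzero critical point is a strict local minimum. So there is exactly one with $a>0$, and its energy is negative. The implicit function theorem gives analyticity. The last assertions follow from $\int u^4=-\int uAu$.
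\end{proof}

\paragraph{Exponents at the trivial state.} We have $\Im\M_n(iq)=-ckq$, so an exponent can cross the imaginary axis only at $0$. Add a real constant to $\M_n$ and let it increase to $+\infty$. In the end there are two zeros on each side of the axis. On the way, one simple zero crosses if $\M_n(0)<0$, and it moves to the right because $\Re\M_n'(0)=-ck$. Therefore
\begin{equation}\label{e:count}
\M_n\text{ has two stable zeros if }\M_n(0)>0,\text{ and three if }\M_n(0)<0 .
\end{equation}
The same argument shows that $\M_n+sK_n$ has two zeros on each side when $s\ge\gamma$. For admissible $\alpha$, the case of three stable exponents occurs exactly for $n=\pm1$. We denote those of $\M_1$ by $\lambda_1,\lambda_2,\lambda_3$ and the corresponding roots by $\nu_1,\nu_2,\nu_3$.

\paragraph{Two families of parameters.} We look for parameters with $\Re\nu_1=\Re\nu_2$, the condition that defines the absolute spectrum \cite{SS}. Throughout, $\eta>0$, $E=\eta^2$ and $\sigma=c/(4\eta)$.

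The \emph{oblique family} is given by numbers $\eta$, $p>0$, $P=p^2$ and $D\in(-P,E]$ with
\begin{equation}\label{e:ob}
12E^2+4EP+4D(E-P)=1,\qquad b=P-3E-D,\quad c=8\eta(E+P),\quad k_x=p\,\frac{P+D}{E+P}.
\end{equation}
It includes parallel stripes, for which $b=b_0$. Comparing coefficients gives
\begin{equation}\label{e:fac}
d_1(-\eta+iq)=\big((q-p)^2+D\big)\big((q+p)^2+D+4i\eta(q+2p)\big).
\end{equation}
The roots are $\nu_{1,2}=-\eta+ip\pm\sqrt D$ and $\eta-ip\pm\sqrt{(2\eta+ip)^2+P+D}$. Since $P+D>0$, the last square root has real part greater than $2\eta$. Hence $\Re\nu_3<-\eta$. For $D<E$ there are three stable roots and one unstable root, so $|k^2-b_0|<1$ by \eqref{e:count}. For $D=E$ we find $E=1/4$ and $k=k_+$. For $D=-\varkappa^2<0$, differentiating $d_1(\nu_j)=0$ at fixed $c,k_y$ gives
\begin{equation}\label{e:trans}
\partial_{k_x}\nu_{1,2}=\frac{\pm c}{8\varkappa\,[\,p(p\pm\varkappa)+i\eta(3p\pm\varkappa)]},\qquad\text{so that}\quad\partial_{k_x}\Re(\nu_1-\nu_2)>0,
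\end{equation}
because $0<\varkappa<p$.

The \emph{perpendicular family} is given by $k_x=0$ and
\begin{equation}\label{e:perp}
\sigma=\sqrt{1+4E(E+b)},\qquad 12E^2\le1,\qquad b_-(E):=E-\sqrt{1+4E^2}\le b\le b_+(E):=\sqrt{1-12E^2}-3E .
\end{equation}
As $E$ grows, $b_-$ increases from $-1$ to $-\sqrt3/2$, and $b_+$ decreases from $1$ to $-\sqrt3/2$. Here
\begin{equation}\label{e:fac2}
d_1(-\eta+iq)=(q^2+D)(q^2+G+4i\eta q),\qquad D=-\sigma-E-b,\quad G=\sigma-b-5E .
\end{equation}
The function $D$ decreases in $b$ and vanishes at $b_-$. The function $G$ is strictly concave in $b$, nonnegative at $b_-$ and zero at $b_+$. So for $b_-<b<b_+$ we have $\nu_{1,2}=-\eta\pm i\sqrt{-D}$ and $\nu_3<-\eta$. We call the points with $b=b_-$ \emph{real branch points}. They are admissible, and $-\eta$ is a double or triple root there.

\subsection{Main results and asymptotics}

For admissible $\alpha$, a \emph{free front} is a solution $U$ of \eqref{e:free} with $U-\chi_-u_k\in X_{-\delta,\delta}$ for small $\delta>0$. It is \emph{nondegenerate} if
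\[
\cL=\M+3KU^2:X_{-\delta,\delta}\to Y_{-\delta,\delta}
\]
is onto with kernel $\R U_\xi$. The integral $I(U)=\iint U^2/(1+e^{-\xi})$ has nonzero derivative under translation in $\xi$, and takes every positive value once. We normalize free fronts by $I(U)=1$. They are then the zeros of the analytic map
\begin{equation}\label{e:G}
\mathcal G(v,\alpha)=\big(\M U+KU^3,\ I(U)-1\big)\in Y_{-\delta,\delta}\times\R,\qquad U=\chi_-u_k+v,\quad v\in X_{-\delta,\delta}.
\end{equation}
Nondegeneracy means that $\partial_v\mathcal G$ is invertible. Each use of the identity
\begin{equation}\label{e:boot}
\chi_+U=\M^{-1}\big([\M,\chi_+]U-\chi_+KU^3\big)
\end{equation}
triples the known decay rate at $+\infty$, until an exponent is reached. Hence $v\in X_{-\delta,\beta}$ and $U\in X_\beta$ whenever $\beta>0$ and no exponent has real part in $[-\beta,0]$. This argument preserves continuous and analytic dependence on parameters. The function
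\[
N(\lambda)=\int_\R e^{-\lambda\xi}\,(U^3)_1(\xi)\,d\xi
\]
is holomorphic for $-3\beta<\Re\lambda<0$. Since $\widehat U_1=-K_1N/\M_1$, the value $N(\lambda_j)$ measures the contribution of $e^{\lambda_j\xi+i\theta}$ to the leading edge. Note that $K_1(\lambda_j)\ne0$, because $\M_1(\lambda)=-ck\lambda$ at zeros of $K_1$.

\begin{Assumption}
Let $\alpha_*$ be admissible.
\begin{itemize}
\item[(A1)] \emph{Exponents:} $\Re\lambda_3<\Re\lambda_1=\Re\lambda_2=-r$, and all stable exponents have real part less than $-r/3$.
\item[(A2)] \emph{Existence:} there is a nondegenerate free front.
\item[(A3)] \emph{Leading edge:} for this front, $N(\lambda_1)N(\lambda_2)\ne0$.
\end{itemize}
\end{Assumption}

The fronts below are close to a normalized free front, with the quenching line at $\xi=L$. We call $R=L/k$ their \emph{distance} from the quenching line. A sequence with $R\to\infty$ contains infinitely many distinct fronts.

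\begin{Theorem}[Locking to the quenching line]\label{t:glue}
Assume (A1)--(A3), and put $\Theta=\nu_1-\nu_2$.
\begin{enumerate}
\item[(a)] Suppose that $\Im\Theta>0$ and $\partial_{k_x}\Re\Theta\ne0$ at $\alpha_*$. Let $k_x^{\rm abs}(c,k_y)$ solve $\Re\Theta=0$ near $\alpha_*$. For all nearby $(c,k_y)$ and all large integers $j$, there is a front with $k_x=k_x^{\rm abs}+O(1/j)$ and $R=2\pi j/\Im\Theta+O(1)$.
\item[(b)] Suppose that $\Theta\ne0$ and $k_x=0$ at $\alpha_*$, and that the free front is even in $\theta$. For all nearby $(c,k_y)$ there is a sequence of perpendicular fronts with $R\to\infty$.
\item[(c)] Suppose that $\Theta=0$ at $\alpha_*$. For each integer $j\ge1$ and all large $R$, there is a front at distance $R$ with the same $k_y$, with $(c,k_x)$ near its value at $\alpha_*$, and with $\Theta=2\pi ij/R+O(R^{-2})$.
\end{enumerate}
\end{Theorem}

A \emph{path} is an analytic curve $\alpha(t)$, $0\le t<T$, that starts at an edge point and is admissible for $t>0$. It is \emph{oblique} if it lies in the oblique family, with $\eta,p,D$ analytic in $t$. It is \emph{perpendicular} if $k_x\equiv0$, some $\alpha(t_*)$ is a real branch point, and (A1) holds with $\lambda_1\ne\lambda_2$ for all $t>t_*$.

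\begin{Theorem}[Validity of the assumptions]\label{t:ass}
On an oblique path, (A1)--(A3) hold at all points with $D<0$, with finitely many exceptions in each interval $[0,T']$, $T'<T$. For (SH) they also hold wherever $D=0$. On a perpendicular path they hold, with an even front, for all but countably many $t>t_*$.
\end{Theorem}

\section{Angle selection as a gluing result}\label{s:3}

We prove Theorem~\ref{t:glue}. We first solve \eqref{e:q} up to one complex mismatch $z$, then expand $z$, and finally adjust the parameters so that $z=0$.

Fix $r/3<\beta<\beta'$ such that no exponent has real part in $[-\beta',0]$ for $\alpha$ near $\alpha_*$. By (A2) and \eqref{e:boot}, there are free fronts $U_\alpha$ for these $\alpha$, depending analytically on $\alpha$ and decaying at rate $\beta'$. The same bootstrap shows that $\cL$ maps $X_{-\delta,\beta}$ onto $Y_{-\delta,\beta}$.

\paragraph{The linear problem at the quenching line.} Let $g$ be the monic quintic whose zeros are $\lambda_1,\lambda_2,\lambda_3$ and the two unstable zeros of $\M_1+\gamma K_1$. Put
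\[
\psi(\xi)=\frac1{2\pi i}\int_{i\R}\frac{e^{-\lambda\xi}}{g(\lambda)}\,d\lambda .
\]

\begin{Lemma}\label{l:Q}
The operator $\mathcal Q=\M+\gamma Kh:X_{\beta,0}\to Y_{\beta,0}$ is injective, and its range is $\{F:\int\psi F_1\,d\xi=0\}$.
\end{Lemma}
\begin{proof}
The limiting operators at $\xi=\pm\infty$ are invertible. Patching their inverses gives an inverse of $\mathcal Q$ modulo compact operators, so $\mathcal Q$ is Fredholm. It decouples into ordinary differential operators, one for each $n$. The index of each is the number of stable zeros at $+\infty$ minus the number at $-\infty$. This is $-1$ for $n=\pm1$, and $0$ otherwise.

Injectivity follows from a Wiener--Hopf argument. Let $\mathcal Qv=0$, and put $v^+=hv_n$, $v^-=(1-h)v_n$. The distribution $(\M_n+\gamma K_n)(\partial_\xi)v^+=-\M_n(\partial_\xi)v^-$ is supported at $0$. Its Laplace transform is a polynomial, of degree at most three because $v^+\in L^2$. Now $\widehat{v^+}$ is holomorphic for $\Re\lambda>0$, and $\widehat{v^-}$ for $\Re\lambda<-\beta$. So the polynomial vanishes at the two unstable zeros of $\M_n+\gamma K_n$ and at the two or three stable zeros of $\M_n$, counted with multiplicity. It is therefore zero, and $v=0$.

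The function $\psi$ lies in $H^4$. For $\xi<0$ it is a sum of residues at the stable zeros of $g$, and for $\xi>0$ at the unstable ones. Hence it is $O(e^{\beta'\xi})$ at $-\infty$ and solves the transposed equation $\M_1(-\partial_\xi)\psi+\gamma hK_1(-\partial_\xi)\psi=0$. Thus it spans the cokernel for $n=1$.
\end{proof}

Choose $\phi\in C_0^\infty(\R)$, depending continuously on $\alpha$, with $\int\psi\phi=1$. We take $\phi$ real when $\psi$ is real. For $z\in\C$ put $\Phi_Lz=2\Re\big(z\phi(\xi-L)e^{i\theta}\big)$. Let $\omega_L$ be a smoothed version of the weight that equals $e^{-\delta\xi}$ for $\xi<0$ and $e^{\beta\min(\xi,L)}$ for $\xi>0$.

\begin{Lemma}[Solution up to a mismatch]\label{l:mis}
For $\alpha$ near $\alpha_*$ and large $L$ there is a pair $(v,z)$, continuous in $(\alpha,L)$, such that $\|\omega_Lv\|_X\le Ce^{-(\beta'-\beta)L}$ and $U=U_\alpha+v$ solves
\begin{equation}\label{e:mis}
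\M U+K\big(U^3+\gamma h(\xi-L)U\big)=\Phi_Lz .
\end{equation}
\end{Lemma}
\begin{proof}
With $h_L=h(\cdot-L)$, the equation reads
\[
\mathcal T(v,z):=\cL v+\gamma Kh_Lv-\Phi_Lz=-K\big(\gamma h_LU_\alpha+3U_\alpha v^2+v^3\big).
\]
We use the norms $\|\omega_Lv\|_X+e^{\beta L}|z|$ and $\|\omega_LF\|_Y$. Split $F=F^1+F^2$ by a partition of unity that varies only on $[2L/5,3L/5]$. Solve $\cL v^1=F^1$ with a bounded right inverse on $X_{-\delta,\beta}$. Solve $(\M+\gamma Kh_L)v^2-\Phi_Lz=F^2$ by Lemma~\ref{l:Q}, shifted by $L$.

Put $v=\chi^1v^1+\chi^2v^2$, where $\chi^1$ decreases from $1$ to $0$ on $[3L/5,4L/5]$ and $\chi^2$ increases from $0$ to $1$ on $[L/5,2L/5]$. All cutoffs are fixed smooth functions of $\xi/L$. On the support of $\chi^i$, the weight $\omega_L$ is proportional to the weight of the $i$th problem. So $F\mapsto(v,z)$ is bounded uniformly in $L$. The error $\mathcal T(v,z)-F$ consists of commutators, which are $O(1/L)$, and of $3KU_\alpha^2\chi^2v^2$, which is exponentially small. A Neumann series gives a uniformly bounded right inverse of $\mathcal T$, strongly continuous in $(\alpha,L)$.

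Finally, $\|\omega_Lh_LU_\alpha\|_{L^2}\le Ce^{-(\beta'-\beta)L}$. The nonlinear terms are uniformly quadratic, because $\omega_L$ is bounded below and $X\subset L^6$. The contraction principle gives the claim.
\end{proof}

\begin{Lemma}[Expansion of the mismatch]\label{l:exp}
Let $B(\lambda)=K_1(\lambda)N(\lambda)(\lambda-\lambda_1)(\lambda-\lambda_2)/g(\lambda)$, where $N$ belongs to $U_\alpha$. There is $\varepsilon>0$ such that, uniformly for $\alpha$ near $\alpha_*$ with $\lambda_1\ne\lambda_2$,
\[
z=\frac{B(\lambda_1)e^{\lambda_1L}-B(\lambda_2)e^{\lambda_2L}}{\lambda_1-\lambda_2}+O\big(e^{-(r+\varepsilon)L}\big).
\]
\end{Lemma}
\begin{proof}
Since $U\in X_{\beta,0}$, Lemma~\ref{l:Q} and \eqref{e:mis} give
\[
z=\int_\R\big(K_1(-\partial_\xi)\psi\big)(\xi-L)\,(U^3)_1(\xi)\,d\xi .
\]
Take $3\varepsilon$ smaller than $\beta'-\beta$, $3\beta-r$ and $-\Re\lambda_3-r$. The local $L^2$ norms of $U^3$ are bounded for $\xi<0$ and are $O(e^{-3\beta\min(\xi,L)})$ for $\xi>0$. So the region $\xi>L$ contributes $O(e^{-3\beta L})$. For $\xi<L$, the first factor is the sum of the residues of $K_1(\lambda)e^{\lambda(L-\xi)}/g(\lambda)$ at $\lambda_1,\lambda_2,\lambda_3$. The residue at $\lambda_3$ contributes $O(Le^{\Re\lambda_3L}+Le^{-3\beta L})$.

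Write the other two residues as an integral over fixed circles of radius at most $\varepsilon$ about the points $\lambda_{1,2}(\alpha_*)$, using one circle if they coincide. On these circles, Lemma~\ref{l:mis} gives
\[
\int_{-\infty}^Le^{-\lambda\xi}(U^3)_1\,d\xi=N(\lambda)+O(e^{-2\varepsilon L}),
\]
while $|e^{\lambda L}|\le e^{(\varepsilon-r)L}$. The residue theorem now yields the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:glue}]
Whenever $z=0$, the function $U$ is a front. By (A3), $B(\lambda_1)$ and $B(\lambda_2)$ are nonzero. Put $\zeta=\log B(\lambda_1)-\log B(\lambda_2)$, using local branches of the logarithm. Since $(\lambda_1-\lambda_2)L=\Theta R$, Lemma~\ref{l:exp} shows that $z=0$ provided $\Theta\ne0$ and
\begin{equation}\label{e:red}
\Theta R+\zeta=2\pi ij+O(e^{-\varepsilon L/2}),\qquad j\in\mathbb Z .
\end{equation}
The remainder here is a continuous function that does not depend on $j$.

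(a) Fix $(c,k_y)$ and use $\Re\Theta$ as a coordinate in place of $k_x$. Then \eqref{e:red} is a fixed point problem of the form $\Re\Theta=O(1)/R$, $R=(2\pi j+O(1))/\Im\Theta$. For large $j$ it maps a rectangle $\{|\Re\Theta|\le\varepsilon',\ j/C\le R\le Cj\}$ into itself, and Brouwer's theorem applies.

(b) Carry out the construction in functions even in $\theta$. Then $z$ is real, $\lambda_2=\bar\lambda_1$ and $B(\lambda_2)=\overline{B(\lambda_1)}$. By Lemma~\ref{l:exp}, $z$ changes sign infinitely often as $L\to\infty$.

(c) Near the double root $\nu_*$ write $d_1=\big((\nu-m)^2-\Theta^2/4\big)f(\nu)$, where $m$, $\Theta^2$ and $f$ are analytic in $\alpha$ and $f(\nu_*)\ne0$. Differentiating in $(c,k_x)$ at $\nu_*$ gives
\[
-\tfrac14f(\nu_*)\,d(\Theta^2)=(ik_x-\nu_*)\,dc+ic\,dk_x .
\]
Since $\Re\nu_*\ne0$, the map $(c,k_x)\mapsto\Theta^2\in\C$ is a local diffeomorphism. We may therefore take $\Theta$ as the unknown. With the same branch for both logarithms, $\zeta=O(|\Theta|)$. Brouwer's theorem on a small disc gives a solution $\Theta=2\pi ij/R+O(R^{-2})\ne0$ of \eqref{e:red}.
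\end{proof}

\section{Establishing (A1)--(A3) by analytic continuation}\label{s:4}

We prove Theorem~\ref{t:ass}. Section~\ref{s:41} establishes (A1). Sections~\ref{s:42}--\ref{s:44} construct a curve of free fronts over any path, which gives (A2). Section~\ref{s:45} establishes (A3).

\subsection{Exponents of the higher harmonics}\label{s:41}

We have
\begin{equation}\label{e:re}
\Re d_1(-\eta+iq)=(q^2-E-b)^2-4Eq^2-1+c\eta .
\end{equation}
Adding $s>0$ to both $q^2$ and $b$ lowers this expression. So if it is nonnegative for all $q$ at one value of $b$, it is positive for all $q$ at every smaller value. By \eqref{e:clin}, nonnegativity for some $\eta>0$ is equivalent to $c\ge\cl(k_y)$. The factorizations \eqref{e:fac} and \eqref{e:fac2} show that on both families
\begin{equation}\label{e:Dc}
D\ge0\quad\Longrightarrow\quad\Re d_1(-\eta+iq)\ge0\ \text{ for all }q\quad\Longrightarrow\quad c\ge\cl(k_y).
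\end{equation}

\begin{Lemma}\label{l:harm}
At an admissible point of either family, the stable roots of $d_n$, $|n|\ge3$, satisfy $\Re\nu<-\eta/3$. If $D\ge0$ they satisfy $\Re\nu<-\eta$, and $\Re d_n\ge0$ on the line $\Re\nu=-\eta$.
\end{Lemma}
\begin{proof}
Let $D\ge0$. The real part of $d_n$ is \eqref{e:re} with $b$ replaced by $b_0-n^2k_y^2\le b$, so it is nonnegative on the line. It can vanish only if $k_y=D=0$ and $q=\pm p$, and there $d_n=i(n\mp1)ck_x\ne0$. By the argument principle, two roots lie to the left of the line. By \eqref{e:count} these are all the stable roots.

For the first assertion we use that, on both families,
\[
E\le1/3,\qquad\sigma\ge\max\{b,1/2\}.
\]
For the oblique family, the left side of the constraint in \eqref{e:ob} is affine in $D$. Hence $1$ lies between $12E^2+4P^2$ and $16E^2$, so that $12E^2\le1\le16(E+P)^2=4\sigma^2$. Also $b<2P<\sigma$. For the perpendicular family, $G\ge0$ and $\sigma\ge\sqrt{1+4E^2}-2E\ge1/\sqrt3$.

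Suppose that $d_n(-\beta+iq)=0$ with $0<\beta\le\eta/3$. Put $l=nk_y$, $S=q^2+l^2-b_0-\beta^2$ and $\epsilon=4\beta/c$. Then $\beta^2\le1/27$ and $\epsilon\le1/(3\sigma)\le2/3$. The real and imaginary parts of the equation are
\begin{equation}\label{e:S}
S^2=1-c\beta+4\beta^2q^2,\qquad nk_x=q(1-\epsilon S).
\end{equation}
We show that this contradicts $n^2k^2>b_0+1$.

Suppose $S\le0$, and put $a=b_0+\beta^2$. From $9(b_0-b)\le l^2\le a$ we get $a\le\frac98(b+\beta^2)\le\frac32\sigma$, so $2\epsilon a\le1$. Hence
\[
n^2k^2\le(1+\epsilon|S|)^2(a-|S|)\le a\,e^{(2\epsilon-1/a)|S|}\le a<b_0+1 .
\]

Suppose $S>0$. Since $q^2\le S+\beta^2+\sigma$ and $4\beta^2\sigma\le c\beta/3$, the first equation in \eqref{e:S} gives $(S-2\beta^2)^2+\frac23c\beta\le1+8\beta^4$. Thus $\epsilon S<1$ and $c\beta<1.6$. The second equation then gives
\[
1<n^2k^2-b_0\le S+\beta^2-\epsilon Sq^2 .
\]
In particular $S>26/27$, so $c\beta<2S$. Inserting $S\le(1+S^2)/2=1-c\beta/2+2\beta^2q^2$ for the first term, we find
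\[
0<\beta(\beta-c/2)+\tfrac12\epsilon q^2(c\beta-2S).
\]
The right side is negative, since $\beta=\epsilon c/4$.
\end{proof}

So (A1) holds at the admissible points of the oblique family with $D\le0$, and at those of the perpendicular family with $b_-<b<b_+$.

\subsection{The linearization is Fredholm}\label{s:42}

The next argument follows the computation for (SH) in \cite[\S2.1]{GS18}.

\begin{Lemma}\label{l:fred}
Let $\alpha$ be admissible, and let $\delta>0$ be small, locally uniformly in $\alpha$. Then $\M_-=\M+3Ku_k^2$ is invertible on $X_{\pm\delta}$, and every solution of $\M_-v=0$ of polynomial growth is a multiple of $u_k'$. At every free front, $\cL$ is Fredholm of index $1$ on $X_{-\delta,\delta}$.
\end{Lemma}
\begin{proof}
For a real potential $V(\theta)$, the Laplace transform turns $\M+KV$ into the analytic family
\[
\M_V(\lambda)=K(\lambda)(A(\lambda)+V)-ck\lambda
\]
of operators of index $0$ on functions of $\theta$. In a vertical strip it is uniformly invertible for large $|\Im\lambda|$, because $\sup_n|K_n/\M_n|\to0$.

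Let $\M_V(iq)v=0$ with real $q\ne0$, and put $w=(A(iq)+V)v$. Then $\langle K(iq)w,w\rangle=ickq\langle v,w\rangle$. Both inner products are real, so both vanish. Since $K(iq)\ge0$, we get $K(iq)w=0$ and $v=0$.

At $\lambda=0$ and $V=3u_k^2$, the kernel is spanned by $u_k'$ and the cokernel by $K(0)^{-1}u_k'$. The operator $A'(0)$ is skew. So for $V=3u_k^2+s$ the reduced equation near $\lambda=s=0$ is
\[
s\|u_k'\|^2-ck\lambda\langle u_k',K(0)^{-1}u_k'\rangle+O(s^2+|\lambda|^2)=0 .
\]
Thus $\M_V^{-1}$ has a simple pole of rank one at $0$ when $s=0$, and the pole moves to the right for $s>0$. Hence $\M_-$ is invertible on $X_{\pm\delta}$, and the two inverses differ by a multiple of $u_k'$. Applying this to $\M_-(\chi_+v)=-\M_-(\chi_-v)$ proves the second claim.

As in Lemma~\ref{l:Q}, $\cL$ is Fredholm whenever its two limits are invertible. Start in $X_\delta$ and replace $3U^2$ by $\chi_-V$, which is a compact perturbation. Increase $s$ slightly, move the weight to $0$, and then increase $V$ to a large constant. The limits remain invertible throughout. The final operator decouples, with index $3-2$ for $n=\pm1$ and $0$ otherwise. So $\cL$ has index $2$ on $X_\delta$. Passing to $X_{-\delta,\delta}$ crosses the simple pole and lowers the index by one.
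\end{proof}

\subsection{Compactness of free fronts}\label{s:43}

\begin{Proposition}\label{p:comp}
Let $U^j$ be normalized free fronts with admissible parameters $\alpha_j\to\alpha$ and wavenumbers $k_j$. If $\alpha$ is admissible, a subsequence of $U^j-\chi_-u_{k_j}$ converges in $X_{-\delta,\delta}$. If $\alpha$ is an edge point, then $U^j\to0$ uniformly. Moreover, for admissible $\alpha$, every bounded solution of \eqref{e:free} that depends on $\xi$ is a free front up to a shift in $\theta$.
\end{Proposition}
\begin{proof}
\emph{Step 1: a Lyapunov function.} We use the energy balance, as in \cite{Sc}. Put $w=Au+u^3$. Solutions of the unquenched equation satisfy $e_t+\mathcal D=\operatorname{div}J$, where
\begin{align*}
\text{(CH):}\quad&e=\tfrac12|\nabla u|^2-u^2+\tfrac14u^4,&&\mathcal D=|\nabla w|^2,&&J=w\nabla w+u_t\nabla u,\\
\text{(SH):}\quad&e=\tfrac12\tilde u^2-\tfrac12u^2+\tfrac14u^4,&&\mathcal D=w^2,&&J=\tilde u\nabla u_t-u_t\nabla\tilde u,
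\end{align*}
and $\tilde u=(\Delta+b_0)u$. Let $H(\xi)$ be the $\theta$-mean of $e+J_1/c$. Then $ckH'$ is the $\theta$-mean of $\mathcal D$. So $H$ is nondecreasing, and it is constant only if $U_\xi=0$. It equals $e_k<0$ on the stripes and $0$ on the trivial state. For a free front, therefore,
\begin{equation}\label{e:diss}
\iint\mathcal D=2\pi ck|e_k| .
\end{equation}

\emph{Step 2: uniform bounds.} Let $\langle\cdot\rangle$ denote the average in $\xi$ with density $\frac\varepsilon\pi\operatorname{sech}\varepsilon(\xi-\xi_0)$, where $\varepsilon$ is small. The following bounds are uniform in $j$ and $\xi_0$.

For (SH), \eqref{e:diss} bounds $w$ in $L^2$. The same holds for (CH) with $k_y>0$, by Poincar\'e's inequality in $\theta$. Multiply $AU+U^3=w$ by $U$ and average over $\xi$ and $\theta$. The quartic term absorbs the quadratic ones, so $U$ and $\nabla U$ are bounded uniformly locally in $L^2$. For (SH) we also have $ckU_\xi=w$. In these cases $U$ is therefore bounded uniformly locally in $H^1$, and so in $L^6$.

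For (CH) with $k_y=0$, use the coordinates $(\xi,\tau)$, $\tau=\theta-\xi$, and let primes denote $\xi$-derivatives at fixed $\tau$. Then
\[
U_\tau=U'+(k/c)w'',\qquad-k^2U''+U^3=2U+w .
\]
By \eqref{e:diss}, $f(\tau)=\|w'(\cdot,\tau)\|_{L^2(\R)}$ is bounded in $L^2$. Put $m(\tau)=w(\xi_0,\tau)^{1/3}$ and $M(\tau)=\langle U\rangle$. Then $|w-m^3|\le f|\xi-\xi_0|^{1/2}$. Subtract $m^3$ from the second equation, multiply by $(U-m)^3$, and average. Since $(U^3-m^3)(U-m)^3\ge\frac14(U-m)^6$, we obtain
\[
\langle(U-m)^6\rangle\le C_\varepsilon(1+m^2+f^2).
\]
Together with $|m|\le|M|+\langle|U-m|\rangle$, this gives $|m|+\langle|U|\rangle\le3|M|+C_\varepsilon(1+f^{1/3})$. The first equation gives $|M_\tau|\le\varepsilon\langle|U|\rangle+Cf$, and $M$ has a zero because $M(\tau+\pi)=-M(\tau)$. Hence $\sup|M|\le6\pi\varepsilon\sup|M|+C_\varepsilon$. For small $\varepsilon$ this bounds $M$. Then $\langle U^6\rangle\le C(1+f^2)$, which is integrable in $\tau$.

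In all cases the $U^j$ are thus bounded in every $C^m$. At an edge point the right side of \eqref{e:diss} tends to $0$. Every limit of translates of the $U^j$ is then independent of $\xi$, and vanishes by Lemma~\ref{l:stripe}. So $U^j\to0$ uniformly.

\emph{Step 3: the fronts do not split.} Let $\alpha$ be admissible. Translate $U^j$ so that $H(0)=e_{k_j}/2$, and pass to a local limit $U$. Limits of translates of $U$ at $\pm\infty$ have constant $H$. By Lemma~\ref{l:stripe}, $H(-\infty)=e_k$ and $H(+\infty)=0$. By monotonicity, every limit of $U^j(\cdot+\xi_j)$ with $\xi_j\to\pm\infty$ also has constant $H$, with these values. Hence, uniformly in $j$, $U^j$ tends to $0$ as $\xi\to\infty$ and to the circle of stripes as $\xi\to-\infty$.

\emph{Step 4: exponential decay.} For large $S$, the function $v=\chi_+(\cdot-S)U^j$ solves $(\M+KV)v=F$, where $V$ is uniformly small and $F$ has compact support. The Neumann series for the inverse converges in both $X_{-\delta}$ and $X_{2\delta}$. So $v$ is bounded in $X_{2\delta}$.

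On the left, let $m_j(\xi)$ be the supremum of $|\partial_\xi U^j|$ to the left of $\xi$. We claim that, for some $S$, we have $m_j(\xi-S)\le m_j(\xi)/2$ whenever $j\ge S$ and $\xi\le-S$. Otherwise, along a subsequence, there are $S_j\to\infty$, $\xi_j\le-S_j$ and $\xi_j'\le\xi_j-S_j$ with $\|\partial_\xi U^j(\xi_j')\|_\infty>m_j(\xi_j)/2$. Let $u^j$ be a shift of $u_{k_j}$ closest in $L^2$ to $U^j(\xi_j')$, and put
\[
v^j=\frac{U^j(\xi_j'+\cdot)-u^j}{m_j(\xi_j)+\|U^j(\xi_j')-u^j\|_\infty}.
\]
The denominator tends to $0$, and $|v^j|\le1+|\xi|$ for $\xi\le S_j$. After shifts in $\theta$, a subsequence converges in $C^1_{\rm loc}$ to a solution of $\M_-v=0$ with $v(0)\perp u_k'$. It is nonzero, since $\|v(0)\|_\infty+2\|v_\xi(0)\|_\infty\ge1$. This contradicts Lemma~\ref{l:fred}.

So $U^j-u_{k_j}$ decays at $-\infty$ at a uniform exponential rate. It solves $\M_-v=-K(3u_{k_j}v^2+v^3)$. Cutting off and inverting $\M_-$ repeatedly doubles the rate, until it exceeds $\delta$. Local convergence now implies convergence in $X_{-\delta,\delta}$, and the normalizing translations converge as well. Steps 3 and 4, applied to a single bounded solution, prove the last assertion.
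\end{proof}

\subsection{A global curve of free fronts}\label{s:44}

\begin{Lemma}\label{l:seed}
For admissible $\alpha$ near an edge point, there is exactly one normalized free front. It is nondegenerate, and $N(\lambda_1)\ne0$ for the exponent $\lambda_1$ near $0$.
\end{Lemma}
\begin{proof}
We use a center manifold argument, as in \cite{EW}, in the form of \cite{FS}. Fix $\varepsilon>0$ such that, for $\alpha$ near the edge point, the only exponents with $|\Re\lambda|\le2\varepsilon$ are the small simple exponents $\lambda_1$ and $\bar\lambda_1$ of $\M_{\pm1}$. On $X_{\varepsilon,-\varepsilon}$ the operator $\M$ is onto, with kernel $\{\Re(ae^{\lambda_1\xi+i\theta}):a\in\C\}$. So with $\Pi U=\int_0^1U_1\,d\xi$, the pair $(\M,\Pi)$ is uniformly invertible.

Replace $u^3$ outside a small fixed interval by an odd function with small Lipschitz constant. By the contraction principle, the modified equation has exactly one solution $U^a\in X_{\varepsilon,-\varepsilon}$ with $\Pi U^a=a$, and $\|U^a\|\le C|a|$. Translation in $\xi$ induces a continuous flow on $a\in\C$. It commutes with rotations, and so gives a flow on $|a|\in[0,\infty)$. Both $0$ and the small number $a_k=|\Pi u_k|>0$ are equilibria.

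If $0<|a|<a_k$, all translates of $U^a$ have norm at most $Ca_k$. By regularity, $U^a$ is uniformly small and solves \eqref{e:free}. By Lemma~\ref{l:stripe} and Proposition~\ref{p:comp}, it is a free front up to a shift in $\theta$. Conversely, every free front is small by Proposition~\ref{p:comp}, so it is some $U^a$, and its orbit passes through every $|a|\in(0,a_k)$. This proves existence and uniqueness.

Since $U$ is small, $(\cL,\Pi)$ is invertible on $X_{\varepsilon,-\varepsilon}$. The kernel of $\cL$ there is spanned by $U_\xi$ and $U_\theta$, and only $U_\xi$ decays at $-\infty$. Lemma~\ref{l:fred} gives nondegeneracy. If $N(\lambda_1)=0$, there is no residue at $\lambda_1$ in $U=-\M^{-1}KU^3$, and bootstrapping gives $U\in X_\varepsilon$. But $\M+KU^2$ is invertible on $X_\varepsilon$, so $U=0$, a contradiction.
\end{proof}

We now use the analytic continuation theorem of Dancer \cite{Da} and Buffoni and Toland \cite[Thm.~9.1.1]{BT}. It is stated there for a branch starting at a bifurcation point, but the proof needs only an initial arc of regular zeros; see also \cite{CWW}. The statement is as follows.

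\emph{Let $\mathcal G(v,t)$ be real analytic for $v$ in a Banach space and $t$ in a bounded open interval. Suppose that $\partial_v\mathcal G$ is Fredholm of index $0$ at every zero, and that the zeros over each compact subinterval form a compact set. Call a zero regular if $\partial_v\mathcal G$ is invertible. Then an arc of regular zeros extends to a continuous curve of zeros $(v(s),t(s))$, $s\ge0$. Near each point, the curve is analytic after a homeomorphic change of $s$. Nonregular zeros occur only at isolated values of $s$, and $t$ is strictly monotone between these values. Either the curve is a closed loop, or it visits no regular zero twice and $t(s)$ approaches the boundary of the interval.}

\begin{Proposition}\label{p:curve}
Let $\alpha(t)$ be a path and $0<T'<T$. There is a continuous curve of normalized free fronts $U(s)$ with parameters $\alpha(t(s))$, $0\le s\le1$, that starts in the range of Lemma~\ref{l:seed} and has $t(1)=T'$. It is locally analytic after reparametrization, $t$ is nowhere locally constant, and $U(s)$ is nondegenerate for all but finitely many $s$.
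\end{Proposition}
\begin{proof}
Apply the theorem to \eqref{e:G} on $(t_0,T'')$, where $T'<T''<T$, $2t_0<T'$, and Lemma~\ref{l:seed} holds for $t\le2t_0$. One $\delta$ serves for the whole interval. Lemma~\ref{l:fred} and Proposition~\ref{p:comp} supply the hypotheses. Start on the unique regular arc over $(t_0,2t_0]$, with $t$ increasing. The curve is not a closed loop, since the minimum of $t$ on a loop would be attained at a regular zero. So it cannot return to this arc, and it reaches $T'$.
\end{proof}

Functions of $s$ that are locally analytic in this sense obey the identity theorem. On an interval, they vanish identically or have isolated zeros.

\subsection{The leading edge}\label{s:45}

We first exclude fast decay at certain branch points.

\begin{Lemma}\label{l:coer}
Let $\alpha$ be a real branch point or, for (SH), an admissible point of the oblique family with $D=0$. Let $\lambda_*$ be the multiple exponent of $\M_1$. Let $U$ be a free front, $V\in\{U^2,3U^2\}$, and let $v$ be a bounded solution of $\M v+KVv=0$. If $\widehat{(Vv)}_1$ vanishes at $\lambda_*$ to an order at least half the multiplicity of $\lambda_*$, then $v=0$.
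\end{Lemma}
\begin{proof}
Put $r=\eta/k$. By Lemma~\ref{l:harm}, all stable exponents other than $\lambda_*$ and its conjugate have real part less than $-r$. So $Vv\in L^2_\beta$ for $0<\beta<2r$. As $\M$ has no imaginary exponent, $v=-\M^{-1}KVv$ in $X_\beta$ for $0<\beta<r$. Plancherel's theorem gives
\[
\iint e^{2\beta\xi}Vv^2=-\sum_n\int_\R\Re\Big(\frac{K_n}{\M_n}\Big)\,\big|\widehat{(Vv)}_n\big|^2\,(-\beta+iq)\,dq .
\]
By hypothesis the integrands stay bounded near the multiple exponents, so we may let $\beta\uparrow r$. If $\Re(d_n/K_n)\ge0$ on $\nu=-\eta+iq$, it follows that $Vv=0$, and then $v=0$.

For (SH), this inequality follows from \eqref{e:Dc} and Lemma~\ref{l:harm}. For (CH) at a real branch point we have $K_n=n^2k_y^2-\nu^2$, $k_y^2>1$ and $c<4$. By \eqref{e:fac2},
\[
\Re(d_1\overline{K_1})=q^2\big((q^2+G)(k_y^2-E+q^2)+8Eq^2\big)\ge0 .
\]
For $|n|\ge3$ we have $\Re K_n\ge8+|\nu|^2$, so $d_n/K_n=K_n-2-c\nu/K_n$ has positive real part.
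\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ass}]
Take the curve from Proposition~\ref{p:curve}. Let $N_j(s)$ be the value $N(\lambda_j)$ for the front $U(s)$, where it is defined.

\emph{Oblique paths.} The function $D(t(s))$ is positive at $s=0$ and has finitely many zeros, which divide $[0,1]$ into intervals. By Lemma~\ref{l:harm} and \eqref{e:boot}, near any $s$ with $D\le0$ the function $N(\lambda)$ is jointly analytic in $s$ and in $\lambda$ near $\lambda_1,\lambda_2$.

On an interval with $D>0$, let $\lambda_1$ be the exponent with the larger real part. By Lemma~\ref{l:harm} no stable exponent lies to its right, so $N_1$ is defined and analytic. Suppose that $N_1\equiv0$ on the interval. Then $U=-\M^{-1}KU^3$ has no residue at $\lambda_1$, and the bootstrap shows that $U(s)$ is locally analytic in $X_\beta$ for every $0<\beta<\eta/k$. Since $|\Re\lambda_2|<2\eta/k$, the function $N_2$ is then defined and analytic as well.

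We prove the following by induction over the intervals.
\begin{itemize}
\item[$(+)$] Where $D>0$, either $N_1\not\equiv0$, or $N_1\equiv0$ and $N_2\not\equiv0$.
\item[$(-)$] Where $D<0$, $N_1N_2\not\equiv0$.
\end{itemize}
The first interval satisfies $(+)$ by Lemma~\ref{l:seed}. Near a zero $s_0$ of $D$, separate even and odd powers of $\sqrt D$ to write
\[
N_{1,2}=a(s)\pm\sqrt{D}\,\tilde a(s),\qquad N_1N_2=a^2-D\tilde a^2,
\]
with $a$ and $\tilde a$ analytic at $s_0$. Either property to the left of $s_0$ shows that $a$ and $\tilde a$ do not both vanish identically. There are three cases.
\begin{itemize}
\item If $D>0$ to the right of $s_0$, this gives $(+)$ there.
\item If $D<0$ on both sides, $(-)$ carries over because $N_1N_2$ is analytic at $s_0$.
\item If $D$ changes from positive to negative, it vanishes to odd order at $s_0$. Then $a^2$ vanishes to even order and $D\tilde a^2$ to odd order, unless they are identically zero. So $a^2-D\tilde a^2\not\equiv0$, which is $(-)$.
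\end{itemize}
Hence $N_1N_2$ has finitely many zeros on the compact set $\{s:D\le0\}$. Only finitely many of the $U(s)$ are degenerate, and the curve passes over every $t\le T'$ with $D\le0$. This proves the first assertion.

For (SH) and $D=0$, Lemma~\ref{l:coer} with $v=U$ and $V=U^2$ gives (A3). With $V=3U^2$, it shows that $v\mapsto\widehat{(Vv)}_1(\lambda_*)\in\C$ is injective on the bounded solutions of $\cL v=0$. These are therefore spanned by $U_\xi$ and $U_\theta$, and (A2) follows from Lemma~\ref{l:fred}.

\emph{Perpendicular paths.} The reflection $\theta\mapsto-\theta$ preserves normalized free fronts. So $U(s)$ is even for small $s$ by uniqueness, and for all $s$ by the identity theorem. Hence $N_2=\overline{N_1}$ for $t>t_*$. Suppose that $N_1\equiv0$ on a component of $\{s:t(s)>t_*\}$. At its left endpoint, the two distinct zeros $\lambda_1,\bar\lambda_1$ of $N$ merge at $\lambda_*$. The front there has $N(\lambda_*)=N'(\lambda_*)=0$, which contradicts Lemma~\ref{l:coer}. So $N_1$ has only countably many zeros. Letting $T'\uparrow T$ along a sequence completes the proof.
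\end{proof}

\section{Applications and discussion}\label{s:5}

\subsection{Selected angles and proof of Theorem \ref{t:1}}

By Theorems~\ref{t:glue} and~\ref{t:ass} and by \eqref{e:trans}, it remains to supply enough paths.

\paragraph{Oblique paths with fixed $k_y$.} Fix $-\sqrt3/2<b\le b_0$ and put $W=P+D$. Solving \eqref{e:ob} gives
\begin{equation}\label{e:path}
E=\frac{1+4P(P-b)}{4(5P-b)},\qquad W=\frac{28P^2-16bP+4b^2-3}{4(5P-b)},\qquad E-D=\frac{1-(P-b)^2}{5P-b},
\end{equation}
and
\begin{equation}\label{e:W}
21E^2+4EW+6bE+b^2=1+W^2 .
\end{equation}
The value $P=b+1$ is an edge point. We let $P$ decrease from there to $P_{\rm end}$, where
\[
P_{\rm end}=\tfrac12\big(b+\sqrt{b^2-1}\big)\quad\text{if }b\ge1,\qquad P_{\rm end}=\tfrac1{14}\big(4b+\sqrt{21-12b^2}\big)\quad\text{if }b<1 .
\]
In both cases $P_{\rm end}>\max\{0,b/5,b-1\}$. By \eqref{e:path} and \eqref{e:W}, the quantities $E$, $W$ and $E-D$ are positive on the way. So the curve stays in the oblique family.

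Let $c_{\rm end}$ be the speed at $P_{\rm end}$. For $b\ge1$ we have $E=0$ there, so $c_{\rm end}=0$. For $b<1$ we have $W=0$, and \eqref{e:W} gives $b=b_+(E)$ and $\sigma=b+5E$. So the curve ends on the boundary of the perpendicular family. By \eqref{e:Dc} and continuity, every $c\in(c_{\rm end},\cl(k_y))$ is attained at a point with $D<0$.

The whole curve, apart from its endpoints, is admissible if $k_y>k_+/3$. This is also true if $b_0\ge5/4$, that is $\mu\le16/25$, since then $k^2>b_0-1\ge k_+^2/9$. In the remaining case we have $7/9\le b<5/4$ and $k_+^2/9<1/4$. From
\[
E=\frac P5-\frac{4b}{25}+\frac{1-16b^2/25}{4(5P-b)}
\]
we get $dE/dP\le1/5$. Hence $dW/dP\ge7/5$ and $d(E+P)/dP\le6/5$. Since $W\le E+P$, the wavenumber $k_x=pW/(E+P)$ increases with $P$. At $P=b$,
\begin{equation}\label{e:Pb}
k_x^2=b\Big(\frac{16b^2-3}{16b^2+1}\Big)^2>\frac14,\qquad c=2\sqrt b+\frac1{8b^{3/2}}<\frac52 .
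\end{equation}
So the part $b\le P<b+1$ is admissible.

\paragraph{Perpendicular paths with fixed $\eta$.} Fix $E$ with $12E^2<1$, let $b$ increase from $-1$ to $b_+(E)$, and put $c=4\eta\sqrt{1+4E(E+b)}$. This is a perpendicular path for as long as $k_y>k_+/3$, which for $b_0\ge5/4$ is no restriction. For fixed $b\in(-1,1)$, the speeds in the perpendicular family start at $0$ as $E\downarrow0$. They reach $c_{\rm end}$ if $b>-\sqrt3/2$, and at least $\cl(k_y)$ otherwise, by \eqref{e:Dc}.

\begin{proof}[Proof of Theorem~\ref{t:1}]
(ii) Let $\mathcal O$ be the interior of the set of $(c,k_y)$, $k_y>0$, that admit infinitely many fronts. On each path above, the points with $D<0$ project into $\mathcal O$, with countably many exceptions. Apply Fubini's theorem in the coordinates $(P,b)$ and $(E,b)$, and recall that smooth maps of the plane send null sets to null sets. It follows that $\mathcal O$ contains almost every $(c,k_y)$ with $0<c<\cl(k_y)$ for which $k_y>k_+/3$, or $b_0\ge5/4$, or $c>5/2$. The last case uses \eqref{e:Pb}.

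There remain the pairs with $\ell\le k_+/3$ and $c\le5/2$. Choose an integer multiple $k_y$ of $\ell$ in $(k_+/3,2k_+/3]$. Then $b>0$, so \eqref{e:re} gives $\cl(k_y)\ge\min_\eta(1/\eta+8\eta^3)>5/2$. Hence $\bigcup_{m\ge1}\{(c,\ell):(c,m\ell)\in\mathcal O\}$ covers almost all of these pairs.

(i) Let $\cob<c<\cl(0)$. In \eqref{e:ob} put $D=\tau E$ and $P=c/(8\eta)-E$. The constraint becomes
\[
8(1+\tau)\eta^4+\tfrac12(1-\tau)c\eta=1,
\]
which determines $\eta>0$ analytically for $\tau\in(-1,1]$. Consider $0\le\tau\le1$. If $P\le0$, then $c\le8\eta^3$ and $1\ge\frac32c\eta\ge\frac34c^{4/3}$, contradicting $c>\cob$. If $b\ge b_0$, then \eqref{e:re} is nonnegative at $b$ and hence at $b_0$, contradicting $c<\cl(0)$. So $k_x,k_y>0$.

The value $\tau=1$ is an edge point. The other points are admissible, by the discussion leading to \eqref{e:Pb}, because $P=b+3E+D>b$. We thus have an oblique path with constant speed, and it extends to slightly negative $\tau$. Theorems~\ref{t:ass} and~\ref{t:glue}(a) give oblique fronts for an open interval of $k_y$.

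Now let $c\le\cob$. The speeds $4\eta(\sqrt{1+4E^2}-2E)$ of the real branch points cover $(0,\cob]$. Pick the one with speed $c$. Keep $c$ and $k_x=0$ fixed, and let $b$ increase from $-1$ to $b_-(E)+s$, where $s>0$ is small. With $z=\nu+\eta$,
\[
d_1=z^2(z^2-4\eta z-G)-2\sigma s+O(s|z|+s^2).
\]
The small zeros satisfy $z^2\sim-2\sigma s/G$ if $G>0$, and $z^3\sim-\sigma s/(2\eta)$ if $G=0$. In both cases the leading stable roots form a nonreal pair. Lemma~\ref{l:harm} and continuity give (A1). So this is a perpendicular path, and Theorems~\ref{t:ass} and~\ref{t:glue}(b) apply.

(iii) Use \eqref{e:path} with $b=b_0$. For (CH), the point $P=3/4$ has $E=1/44$, $k_x^2=\frac34(19/34)^2>2/9$ and $c=68/(11\sqrt{44})<2\sqrt2/3$. So the compact segment $3/4\le P\le2$ lies on a path, and it covers all speeds between $1/3$ and $\cl(0)$ in the original units. For (SH), the whole curve is admissible if $b_0\ge5/4$. It is also admissible if $2/\sqrt3\le b_0<5/4$, because then $k_x^2\ge(b^2-1)/P_{\rm end}\ge1/3$. In both cases the speeds in $(c_0,\cl(0))$ are attained on a compact segment.

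(iv) If $c\ge\cl(k_y)$, there is $\eta>0$ with $\Re d_n\ge0$ on $\Re\nu=-\eta$ for all odd $n$. By the argument principle, both stable zeros of $d_n+\gamma$ lie to the left of this line. Apply the first part of Step 4 in Proposition~\ref{p:comp}, with $\M+\gamma$ in place of $\M$. It shows that any front lies in $X_{\eta/k}$. Testing \eqref{e:q} with $e^{2\eta\xi/k}U$ and using Plancherel's theorem gives $\iint e^{2\eta\xi/k}U^4\le0$, which is impossible.
\end{proof}

As an example, take (CH) with $k_y=1/\sqrt2$ in the original units, so that $b=0$. The oblique curve runs from $c\approx0.721$ to $\cl(k_y)\approx1.043$. Along it, the limiting contact angle turns from $90^\circ$ to about $60^\circ$.

For (SH) we also obtain the detachment law predicted from the absolute spectrum in \cite{GS14,GS23}, including the branch $j=1$.

\begin{Corollary}[Detachment]\label{c:det}
Consider (SH) with fixed $k_y\ge0$ such that $b>-\sqrt3/2$. For each integer $j\ge1$ and all large $R$, there is a front at distance $R$ from the quenching line. Its parameters $(c,k_x)$ lie within $O(R^{-3})$ of the point of the curve \eqref{e:path} with $D=-\pi^2j^2/R^2$, and $c\to\cl(k_y)$ as $R\to\infty$.
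\end{Corollary}
\begin{proof}
On this curve, $D$ has a simple zero at $P=(3b+\sqrt{b^2+6})/4>b$, and the curve is admissible up to that point. Apply Theorems~\ref{t:ass} and~\ref{t:glue}(c) there. We have $\Theta^2=4D$ on the curve, and $(c,k_x)\mapsto\Theta^2$ is a local diffeomorphism. This gives the estimate. The limiting speed is at least $\cl(k_y)$ by \eqref{e:Dc}, and at most $\cl(k_y)$ by Theorem~\ref{t:1}(iv).
\end{proof}

\subsection{Summary and future directions}

We have shown that a quenching line can grow stripes at every speed below the linear spreading speed, and we have computed the angles at which these fronts accumulate. Energy dissipation gives compactness of the free fronts. Analyticity then gives nondegeneracy and generic decay, which are usually taken as hypotheses. Several questions remain open.

First, we have not removed the exceptional parameters in Theorem~\ref{t:1}(ii) and (iii). They come from degenerate free fronts and from zeros of $N(\lambda_1)N(\lambda_2)$, and we do not know whether any occur. We also have not proved the analogue of (iv) for (CH).

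Second, Lemma~\ref{l:stripe} requires $k>k_+/3$. For longer waves there are further stripe solutions, and free fronts may split into a primary front followed by a coarsening front. This is why we do not reach oblique or parallel stripes at small speeds in (CH), where wavelengths of order $1/c$ are expected \cite{Kr}.

Finally, we make no claim about uniqueness or stability. The fronts with large $j$ contain a long stretch close to the unstable state, and we expect them to be unstable. The natural candidate for the front seen in simulations is the branch $j=1$ of Corollary~\ref{c:det}. It would be interesting to prove its stability and to continue it to $c=0$.

\end{document}
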